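\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\setlist[enumerate]{label=(\roman*)}

\def\cA{\mathscr{A}}\def\cB{\mathscr{B}}\def\cC{\mathscr{C}}
\def\cE{\mathscr{E}}\def\cF{\mathscr{F}}\def\cM{\mathscr{M}}
\def\cN{\mathscr{N}}\def\cS{\mathscr{S}}\def\cW{\mathscr{W}}
\def\cX{\mathscr{X}}\def\BZ{\mathbb{Z}}\def\fr{\mathfrak{r}}
\newcommand{\at}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Image}{Im}\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ch}{Ch}\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\dual}{D}

\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\arabic{section}.\roman{subsection}}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
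\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Construction}[Lemma]{Construction}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{bfhpg}[Lemma]{}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Complete cotorsion pairs of quiver representations]{Complete cotorsion pairs and model categories of quiver representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holm and J\o rgensen lifted a hereditary cotorsion pair of modules to two cotorsion pairs of representations of a self-injective quiver with relations. The lifted pairs give a model category structure if they are complete, but completeness has only been known in special cases.

\medskip\noindent
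We prove that the lifts of every complete hereditary cotorsion pair are complete. Conversely, if the quiver is not semisimple, then no other cotorsion pair gives a model category structure in this way. The module category can be replaced by any Grothendieck category, or by any abelian category with exact countable products and coproducts.

\medskip\noindent
Two examples show that completeness can fail, already for chain complexes, if heredity or exactness is omitted. One of them gives a bicomplete abelian category which has enough injectives but lacks dg-injective resolutions. This answers a question of Herbera, Pitsch, Saor\'in, and Virili.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A complete hereditary cotorsion pair of modules induces a model category structure on chain complexes. We prove the same for representations of an arbitrary self-injective quiver with relations, and determine how far the hypotheses can be relaxed.

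\subsection{Outline}~

Let $R$ be an algebra over a field and $Q$ a self-injective quiver with relations. Extending a theorem of Gillespie \cite{G2}, Holm and J\o rgensen \cite[thm.\ A]{HJ19} associate to a hereditary cotorsion pair $(\cA,\cB)$ of $R$-modules two hereditary, compatible cotorsion pairs
\begin{equation}\label{equ:pairs}
  \big(\Phi(\cA),\Phi(\cA)^\perp\big)\;\;,\;\;\big({}^\perp\Psi(\cB),\Psi(\cB)\big)
\end{equation}
of representations of $Q$. A model category structure only results if both pairs are complete. In \cite[thm.\ 3.3]{HJ19} this is proved for the first pair if $Q$ is finite and $\cA$ is closed under pure quotients, and for the second if $(\cA,\cB)$ is generated by a set.

The natural hypothesis is just that $(\cA,\cB)$ be complete. It is known to suffice for chain complexes \cite{YL} and, by recent work of Ma and Yang \cite[sec.\ 4]{MY}, for differential modules. Theorem \ref{thm:A} shows that it suffices for every $Q$, with coefficients in a large class of abelian categories, and gives a converse. Theorem \ref{thm:C} marks the limits of the result.

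\subsection{Cotorsion pairs and model category structures}~

In an abelian category, $\perp$ denotes orthogonality with respect to Yoneda $\Ext^1$. A class is {\em generating} if each object is a quotient of a member of the class; {\em cogenerating} is the dual notion.

\begin{Definition}
A {\em cotorsion pair} $(\Gamma,\Delta)$ satisfies $\Gamma={}^\perp\Delta$ and $\Gamma^\perp=\Delta$. Its {\em core} is $\Gamma\cap\Delta$.
\begin{enumerate}
\item It is {\em complete} if each object $X$ has short exact sequences $0\to X\to D\to C\to0$ and $0\to D'\to C'\to X\to0$ with $C,C'\in\Gamma$ and $D,D'\in\Delta$.
\item It is {\em hereditary} if kernels of epimorphisms in $\Gamma$ belong to $\Gamma$ and cokernels of monomorphisms in $\Delta$ belong to $\Delta$.
\item Cotorsion pairs $(\Phi,\Phi^\perp)$ and $({}^\perp\Psi,\Psi)$ are {\em compatible} if $\Ext^1(\Phi,\Psi)=0$ and their cores are equal.
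\end{enumerate}
\end{Definition}

By Hovey's Theorem, an abelian model category structure is the same as a {\em Hovey triple} $(\cC,\cW,\cF)$: the class $\cW$ is thick, and $(\cC\cap\cW,\cF)$ and $(\cC,\cW\cap\cF)$ are complete cotorsion pairs. We call these {\em the cotorsion pairs of the structure}, and call the triple hereditary if they are hereditary. The three classes consist of the cofibrant, trivial, and fibrant objects. See \cite[thm.\ 2.2]{H}, and \cite[sec.\ 3]{G3} for a version which needs no infinite limits or colimits.

\subsection{Self-injective categories}\label{subsec:setup}~

Let $k$ be a non-zero commutative ring and write $\dual=\Hom_k(-,k)$.

\begin{Definition}\label{def:Q}
A small $k$-linear category $Q$ is {\em self-injective} if it satisfies the following.
\begin{description}
\item[\rm(Fin)] Each $Q(p,q)$ is a finitely generated projective $k$-module. For each $q$, only finitely many $p$ have $Q(p,q)\neq0$ or $Q(q,p)\neq0$.
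\item[\rm(Rad)] There are ideals $Q=\fr_0\supseteq\fr_1\supseteq\fr_2\supseteq\cdots$ with $\fr_1\fr_n+\fr_n\fr_1\subseteq\fr_{n+1}$. Each $k$-module $\fr_n(p,q)/\fr_{n+1}(p,q)$ is projective, and $\fr_n(p,q)=0$ for $n$ large, depending on $p$ and $q$. In $Q/\fr_1$, each endomorphism algebra is $k$ and there are no non-zero morphisms between different objects.
\item[\rm(SelfInj)] There is a $k$-linear autoequivalence $W$ of $Q$ with $W(\fr_1)=\fr_1$ and natural isomorphisms $Q(p,q)\cong\dual Q(q,Wp)$.
\end{description}
\end{Definition}

\begin{Remark}\label{rmk:Q}
The categories of \cite{HJ19}, where $k$ is a field, are self-injective with $\fr_n$ the $n$th power of the radical. We do not need the uniform nilpotence bound imposed there.

The setup of \cite{MY}, which comes from \cite{HJ22}, is also covered. There $k$ is noetherian and hereditary and $Q$ has a nilpotent pseudo-radical $\fr$. Let $\fr_n/\fr^n$ be the $k$-torsion of $Q/\fr^n$. Then $\fr_n/\fr_{n+1}$ is torsion free, hence projective.

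In both cases $W(\fr_1)=\fr_1$ is automatic, because $k$ is reduced and $\fr_1(q,q)$ is then the set of nilpotent endomorphisms of $q$.
\end{Remark}

The following notation is kept throughout the introduction.
\begin{itemize}
\item $Q$ is self-injective, $\cM$ is a $k$-linear abelian category, and $\cX$ is the category of $k$-linear functors $Q\to\cM$. Objects of $Q$ are called vertices.
\item $S\at q=Q(q,-)/\fr_1(q,-)$, and there is an adjoint triple
\[
 C_q=\dual S\at q\otimes_Q-\;\;,\;\;S_q=S\at q\otimes_k-\;\;,\;\;K_q=\Hom_Q(S\at q,-).
\]
We write $L_1C_q=\Tor_1^Q(\dual S\at q,-)$ and $R^1K_q=\Ext^1_Q(S\at q,-)$. Appendix \ref{app} explains these functors for a general $\cM$.
\item For a class $\cC\subseteq\cM$, set
\begin{align*}
 \Phi(\cC)&=\{X\in\cX\mid C_qX\in\cC\text{ and }L_1C_qX=0\text{ for all }q\},\\
 \Psi(\cC)&=\{X\in\cX\mid K_qX\in\cC\text{ and }R^1K_qX=0\text{ for all }q\}.
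\end{align*}
The objects of $\cE=\Psi(\cM)$ are called {\em exact}.
\end{itemize}

\subsection{The Main Theorem}~

\begin{Main}\label{thm:A}
Let $(\cA,\cB)$ be a cotorsion pair in $\cM$ with $\cA$ generating and $\cB$ cogenerating.
\begin{enumerate}
\item The pairs \eqref{equ:pairs} are compatible cotorsion pairs in $\cX$. They are hereditary if $(\cA,\cB)$ is hereditary.
\item Assume that $\cM$ has exact countable products and exact countable coproducts, or that $\cM$ is a Grothendieck category. If $(\cA,\cB)$ is complete and hereditary, then the pairs \eqref{equ:pairs} are complete. They are the cotorsion pairs of the Hovey triple $\big({}^\perp\Psi(\cB),\cE,\Phi(\cA)^\perp\big)$.
\item Assume that $\fr_1\neq0$ and that $k$ has no idempotents except $0$ and $1$. If the pairs \eqref{equ:pairs} are the cotorsion pairs of an abelian model category structure, then $(\cA,\cB)$ is complete and hereditary.
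\end{enumerate}
\end{Main}

The initial assumption on $\cA$ and $\cB$ holds for every complete cotorsion pair, and for every cotorsion pair of modules. So in the situation of \cite{HJ19}, with $Q$ not semisimple, {\em the lifted pairs define a model category structure if and only if $(\cA,\cB)$ is complete and hereditary}. Part (i) contains \cite[thm.\ A]{HJ19}, and shows that compatibility does not depend on heredity.

The weak equivalences in part (ii) depend only on $\cE$. In the cases of Remark \ref{rmk:Q}, with $\cM$ a module category, the homotopy category is therefore the $Q$-shaped derived category of \cite{HJ22}. With $k=\BZ$, the theorem applies to $N$-complexes and $N$-periodic complexes over any ring or in any Grothendieck category.

\subsection{Application: Lifting model category structures}~

\begin{Main}\label{thm:B}
Let $\cM$ be as in Theorem \ref{thm:A}(ii), and let $(\cC,\cW,\cF)$ be a hereditary Hovey triple in $\cM$. There is a hereditary Hovey triple in $\cX$ whose cotorsion pairs are
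\[
 \big(\Phi(\cC\cap\cW),\Phi(\cC\cap\cW)^\perp\big)\;\;,\;\;\big({}^\perp\Psi(\cW\cap\cF),\Psi(\cW\cap\cF)\big).
\]
If $\cF=\cM$, then every object of $\cX$ is fibrant.
\end{Main}

The case $\cF=\cM$ is proved for modules in \cite[sec.\ 3]{MY}, assuming that $(\cC,\cW)$ is generated by a set and that $Q$ has no cycles. Both assumptions can thus be removed.

\subsection{Two counterexamples}~

The question of whether the lifted pairs inherit completeness goes back to Gillespie \cite{G2}, for chain complexes. Yang and Ding \cite{YD} treated hereditary pairs in bicomplete abelian categories. Herbera, Pitsch, Saor\'in, and Virili showed that the construction in \cite{YD} needs an exactness assumption. They asked whether dg-injective resolutions nevertheless exist in each complete abelian category with enough injectives, see \cite[question (Q.1)]{HPSV}.

\begin{Main}\label{thm:C}
Let $Q$ be the shape of chain complexes, so $\cX=\Ch(\cM)$.
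\begin{enumerate}
\item There is a bicomplete abelian category $\cM$, with enough projectives, enough injectives, and exact products and coproducts, which has a complete cotorsion pair $(\cA,\cB)$ such that $\big({}^\perp\Psi(\cB),\Psi(\cB)\big)$ is not complete.
\item There is a bicomplete abelian category, with enough projectives, over which some chain complex has no dg-projective resolution. Hence the projective cotorsion pair, which is complete and hereditary, has a lift which is not complete.
\end{enumerate}
\end{Main}

So the completeness statement of Theorem \ref{thm:A}(ii) becomes false if heredity is omitted, and also if $\cM$ is only assumed to be bicomplete. The opposite of the category in part (ii) answers (Q.1) in the negative.

These categories are locally small, but they are not module categories. We do not know whether the lifts of a complete non-hereditary cotorsion pair {\em of modules} are always complete. By Theorem \ref{thm:A}(iii), the answer does not affect which cotorsion pairs give model category structures.

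\subsection{Observations on the literature}~

The projective and injective model category structures on $Q$-shaped modules are due to Holm and J\o rgensen \cite{HJ22}. For the flat structure see \cite{DLLM}, and for versions relative to other exact structures see \cite{SV}.

The main step in our proof is to lift approximations of the objects $K_qE$ to an approximation of an exact object $E$. For chain complexes this is a horseshoe argument, see \cite[sec.\ 7]{Sto}. In general we proceed through the ideals $\fr_n$, meeting an obstruction in $\Ext^2(\cA,\cB)$ at each stage. This is analogous to Ile's deformation theory of Cohen--Macaulay approximations \cite{Ile}. The filtration argument in Proposition \ref{pro:comp} is adapted from \cite[sec.\ 5]{HJ19}, and Section \ref{sec:Res} uses standard telescope and small object arguments. The use of all ordinals to make counterexamples in abelian categories goes back to Freyd; see \cite{CN}.

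\subsection{Contents of the paper}~

Section \ref{sec:pairs} constructs the pairs \eqref{equ:pairs} and proves compatibility. Section \ref{sec:main} reduces Theorems \ref{thm:A}(ii) and \ref{thm:B} to two conditions, which are verified in Sections \ref{sec:Lift} and \ref{sec:Res}. Section \ref{sec:converse} proves Theorem \ref{thm:A}(iii), and Section \ref{sec:examples} proves Theorem \ref{thm:C}. Appendix \ref{app} collects background material.

\section{The lifted cotorsion pairs}\label{sec:pairs}

This section proves Theorem \ref{thm:A}(i). No infinite products or coproducts in $\cM$ are needed.

\begin{Setup}\label{set:main}
In Sections \ref{sec:pairs} through \ref{sec:converse} we use the notation of Section \ref{subsec:setup} and Appendix \ref{app}, together with the following.
\begin{itemize}
\item $(\cA,\cB)$ is a cotorsion pair in $\cM$ with $\cA$ generating and $\cB$ cogenerating.
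\item $P\at q=Q(q,-)$, $I\at q=\dual Q(-,q)$, and $R_n\at q=\fr_n(q,-)$.
\item A {\em family} $M=(M_q)$ consists of an object of $\cM$ for each vertex. The object $S(M)\in\cX$ has value $M_q$ at $q$ and is annihilated by $\fr_1$.
\item $\Ho^i_qX=\Ho^i(S\at q,X)$ for $i\in\BZ$, see Paragraph \ref{par:Tate}. In particular, $\Ho^1_q=R^1K_q$.
\end{itemize}
The setup is self-dual. Replacing $(Q,\cM,\cA,\cB)$ by $(Q^{\rm o},\cM^{\rm o},\cB,\cA)$ replaces $\cX$ by its opposite, and interchanges $C_q$ with $K_q$ and $\Phi$ with $\Psi$.
\end{Setup}

\begin{Lemma}\label{lem:E}
\begin{enumerate}
\item An object $X$ is in $\cE$ if and only if $\Ho^i_qX=0$ for all $i$ and $q$, if and only if $L_1C_qX=0$ for all $q$.
\item The class $\cE$ is thick. On $\cE$, the functor $K_q$ is exact and $C_q\cong K_{Wq}$. Hence $\Phi(\cC)=\Psi(\cC)$ for each isomorphism closed class $\cC$.
\item Let $\cC$ be $\cA$ or $\cB$. If $X\in\Phi(\cC)$ and $L$ is a layered lattice, then $\Hom_Q(L,X)\in\cC$. In particular, $X(q)\in\cC$.
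\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $\Ho^i_qX=0$ for one $i$ and all $q$. Then $\Ho^i(L,X)=0$ for each layered lattice $L$. Since
\[
 \Ho^{i+1}_qX\cong\Ho^i(R_1\at q,X)\;\;,\;\;\Ho^{i-1}_qX\cong\Ho^i(I\at q/S\at q,X),
\]
the vanishing spreads to all $i$.

For a lattice $L$, set $L^\vee(p)=\Hom_Q(L,P\at p)\cong\dual L(Wp)$. This is an exact duality between lattices over $Q$ and over $Q^{\rm o}$, and $S\at{Wq}^\vee\cong\dual S\at q$. If $T$ is a complete resolution of $S\at{Wq}$, then $T^\vee$ is, after reindexing, a complete resolution of $\dual S\at q$. Moreover, $\Hom_Q(T,X)\cong T^\vee\otimes_QX$. In this complex, $L_1C_qX$ is the cohomology in degree $-2$, which proves (i). The cokernel of the differential ending in degree $-1$ is $C_qX$, and the kernel of the differential starting in degree $0$ is $K_{Wq}X$. They are isomorphic if $X\in\cE$.

The rest of (ii) follows from long exact sequences, and (iii) follows from Paragraph \ref{par:Hom}.
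\end{proof}

The sequence $0\to R_1\at q\to P\at q\to S\at q\to0$ induces an exact sequence
\begin{equation}\label{equ:rho}
 0\to K_qX\to X(q)\xrightarrow{\;\rho_q\;}\Hom_Q(R_1\at q,X)\to\Ho^1_qX\to0,
\end{equation}
where $\rho_q(z)$ is the map $r\mapsto rz$. An extension
\begin{equation}\label{equ:ext}
 0\to X\to X'\to S(M)\to0
\end{equation}
has connecting morphisms $\delta_q:M_q=K_qS(M)\to\Ho^1_qX$.

\begin{Lemma}\label{lem:ext}
Fix $X\in\cX$ and a family $M$.
\begin{enumerate}
\item The functors $K_q$ give a bijection from the classes of extensions \eqref{equ:ext} in which each $\delta_q$ is zero to $\prod_q\Ext^1_{\cM}(M_q,K_qX)$.
\item Let morphisms $\varphi_q:M_q\to\Ho^1_qX$ be given. If $\Ext^2_{\cM}(M_q,K_qX)=0$ for all $q$, then there is an extension \eqref{equ:ext} with $\delta_q=\varphi_q$ for all $q$.
\item If each $\varphi_q$ lifts to $\Hom_Q(R_1\at q,X)$, then there is such an extension, split at each vertex, without any assumption on $\Ext^2$.
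\end{enumerate}
\end{Lemma}

\begin{proof}
In \eqref{equ:ext}, the ideal $\fr_1$ maps $X'$ into $X$. Each morphism of $Q$ is in $\fr_1$, or is uniquely the sum of a scalar endomorphism and an element of $\fr_1$. So giving \eqref{equ:ext} amounts to giving, independently for each $q$, an extension $0\to X(q)\to X'(q)\to M_q\to0$ and a morphism
\[
 \rho'_q:X'(q)\to\Hom_Q(R_1\at q,X)
\]
which extends $\rho_q$. Here $\rho'_q$ records the action of $\fr_1$. Its kernel is $K_qX'$, and it induces $\delta_q$.

(i): If $\delta_q=0$, then $\rho'_q$ and $\rho_q$ have the same image. Hence $0\to K_qX\to K_qX'\to M_q\to0$ is exact, and $X'(q)$ is the pushout of $X(q)\leftarrow K_qX\to K_qX'$, with $\rho'_q$ induced by $\rho_q$ and $0$. Conversely, this pushout can be formed for any extension of $M_q$ by $K_qX$.

(ii): Pulling \eqref{equ:rho} back along $\varphi_q$ gives a class in $\Ext^1_{\cM}(M_q,\Image\rho_q)$. The $\Ext^2$ condition implies that it lifts to $\Ext^1_{\cM}(M_q,X(q))$. A lift provides $X'(q)$ and a morphism $\rho'_q$ inducing $\varphi_q$.

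(iii): Take $X'(q)=X(q)\oplus M_q$, and define $\rho'_q$ on $M_q$ by the lift of $\varphi_q$.
\end{proof}

\begin{Proposition}\label{pro:pairs}
We have
\[
 \Psi(\cB)=\{S_qA\mid q\in Q,\,A\in\cA\}^\perp\;\;,\;\;\Phi(\cA)={}^\perp\{S_qB\mid q\in Q,\,B\in\cB\},
\]
so the pairs \eqref{equ:pairs} are cotorsion pairs. If $A$ is a family in $\cA$, then $S(A)\in{}^\perp\Psi(\cB)$.
\end{Proposition}

\begin{proof}
If $Y\in\Psi(\cB)$ and $A$ is a family in $\cA$, then $\Ext^1_{\cX}(S(A),Y)=0$ by Lemma \ref{lem:ext}(i).

Conversely, let $Y$ be right orthogonal to all $S_qA$ with $A\in\cA$. Lemma \ref{lem:ext}(i) gives $K_qY\in\cB$. Choose an epimorphism $A\to\Hom_Q(R_1\at q,Y)$ with $A\in\cA$. Lemma \ref{lem:ext}(iii) gives an extension of $S_qA$ by $Y$ in which $\delta_q$ is an epimorphism. The extension splits, so $\Ho^1_qY=0$. The formula for $\Phi(\cA)$ is dual.
\end{proof}

\begin{Proposition}\label{pro:comp}
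We have $\Ext^1_{\cX}(\Phi(\cA),\Psi(\cB))=0$, and both pairs \eqref{equ:pairs} have core $\Phi(\cA\cap\cB)$. Each object of the core is a summand of $G(M)$ for a family $M$ in $\cA\cap\cB$.
\end{Proposition}

\begin{proof}
Let $X\in\Phi(\cA)$, and let $X_n\subseteq X$ be the annihilator of $\fr_n$, so $X_n(q)=\Hom_Q(P\at q/R_n\at q,X)$. Then $X_0=0$, and at each vertex the chain $X_0\subseteq X_1\subseteq\cdots$ reaches $X$. The quotient $X_{n+1}/X_n$ is annihilated by $\fr_1$. Since $X$ is exact, the value of this quotient at $q$ is $\Hom_Q(R_n\at q/R_{n+1}\at q,X)$, which is in $\cA$. Proposition \ref{pro:pairs} and Eklof's Lemma give $X\in{}^\perp\Psi(\cB)$.

It follows that $\Phi(\cA\cap\cB)=\Phi(\cA)\cap\Psi(\cB)$ is contained in both cores. Conversely, let $X\in\Phi(\cA)\cap\Phi(\cA)^\perp$. Then $X(q)\in\cA$ by Lemma \ref{lem:E}(iii). Also $X(q)\in\cB$, because $P\at q\otimes A\in\Phi(\cA)$ for $A\in\cA$; see Paragraph \ref{par:disks}. Consider the canonical sequence
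\[
 0\to X\to G\big((X(q))_q\big)\to X'\to0.
\]
We have $X'\in\cE$ and $K_qX'\cong X(q)/K_qX\cong\Hom_Q(R_1\at q,X)\in\cA$. Hence $X'\in\Phi(\cA)$ and the sequence splits. So $K_qX$ is a summand of $X(q)\in\cA\cap\cB$. The other core is handled dually.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(i)]
Only heredity remains. By Paragraph \ref{par:disks}, $\Phi(\cA)$ is generating and $\Psi(\cB)$ is cogenerating. By Proposition \ref{pro:comp}, the same holds for the larger classes ${}^\perp\Psi(\cB)$ and $\Phi(\cA)^\perp$, respectively. If $(\cA,\cB)$ is hereditary, then Lemma \ref{lem:E}(ii) shows that $\Phi(\cA)$ is closed under kernels of epimorphisms and $\Psi(\cB)$ under cokernels of monomorphisms. Now use Paragraph \ref{par:cotorsion}(iii).
\end{proof}

\section{Proofs of Theorems \ref{thm:A}(ii) and \ref{thm:B}}\label{sec:main}

This section splits the construction of approximations into two steps: one passes from arbitrary objects to exact objects, and the other takes place within $\cE$.

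\begin{Definition}
We will consider the following conditions.
\begin{description}
\item[\rm(Lift)] Each $E\in\cE$ has short exact sequences
\[
 0\to E\to Y\to Z\to0\;\;,\;\;0\to Y'\to Z'\to E\to0
\]
with $Y,Y'\in\Psi(\cB)$ and $Z,Z'\in\Phi(\cA)$.
\item[\rm(Res)] Each $X\in\cX$ has short exact sequences
\[
 0\to X\to E\to U\to0\;\;,\;\;0\to V\to E'\to X\to0
\]
with $E,E'\in\cE$, $U\in{}^\perp\Psi(\cB)$, and $V\in\Phi(\cA)^\perp$.
\end{description}
\end{Definition}

\begin{Theorem}\label{thm:reduction}
If {\rm(Lift)} and {\rm(Res)} hold, then $\big({}^\perp\Psi(\cB),\cE,\Phi(\cA)^\perp\big)$ is a Hovey triple with cotorsion pairs \eqref{equ:pairs}.
\end{Theorem}

\begin{proof}
Given $X$, take $X\to E$ from (Res) and $E\to Y$ from (Lift). The cokernel of the monomorphism $X\to Y$ is an extension of $Z$ by $U$, so it lies in ${}^\perp\Psi(\cB)$ by Proposition \ref{pro:comp}. Since ${}^\perp\Psi(\cB)$ is generating, Salce's Lemma shows that $\big({}^\perp\Psi(\cB),\Psi(\cB)\big)$ is complete.

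If $E\in{}^\perp\Psi(\cB)\cap\cE$, then the second sequence in (Lift) splits, so $E\in\Phi(\cA)$. With Proposition \ref{pro:comp}, this gives ${}^\perp\Psi(\cB)\cap\cE=\Phi(\cA)$.

Dually, $\big(\Phi(\cA),\Phi(\cA)^\perp\big)$ is complete and $\Phi(\cA)^\perp\cap\cE=\Psi(\cB)$. Finally, $\cE$ is thick by Lemma \ref{lem:E}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(ii)]
Condition (Lift) holds by Proposition \ref{pro:Lift} below. The first sequence in (Res) exists by Proposition \ref{pro:Res}. The second exists by the dual of that proposition if countable products are exact, and by Proposition \ref{pro:Groth} if $\cM$ is a Grothendieck category. Now apply Theorem \ref{thm:reduction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Apply Theorem \ref{thm:A} to $(\cC\cap\cW,\cF)$ and to $(\cC,\cW\cap\cF)$. It shows that the two pairs in the statement are complete and hereditary. By Proposition \ref{pro:comp}, both have core $\Phi(\cC\cap\cW\cap\cF)$, and $\Phi(\cC\cap\cW)\subseteq\Phi(\cC)\subseteq{}^\perp\Psi(\cW\cap\cF)$. Two complete, hereditary, compatible cotorsion pairs are the cotorsion pairs of a Hovey triple by \cite[thm.\ 1.1]{G1}.

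If $\cF=\cM$, then $\cC\cap\cW$ is the class of projective objects. So $\Phi(\cC\cap\cW)$ consists of projective objects by the last part of Proposition \ref{pro:comp} and Paragraph \ref{par:disks}.
\end{proof}

\section{Condition (Lift)}\label{sec:Lift}

Setup \ref{set:main} remains in force. The goal of this section is Proposition \ref{pro:Lift}, which holds in every abelian category $\cM$. For $n\geqslant1$ write
\[
 J_n\at q=R_1\at q/R_n\at q\;\;,\;\;N_n\at q=R_n\at q/R_{n+1}\at q.
\]
The objects $\Hom_Q(J_n\at q,X)$ form an ascending chain of subobjects of $\Hom_Q(R_1\at q,X)$.

\begin{Definition}
An object $Z\in\cX$ is {\em $n$-exact} if it is annihilated by $\fr_n$ and the image of $\rho_q$ is $\Hom_Q(J_n\at q,Z)$ for each $q$.
\end{Definition}

Equivalently, $Z$ is a functor on $Q/\fr_n$ with $\Ext^1_{Q/\fr_n}(S\at q,Z)=0$ for each $q$. Each object $S(M)$ is $1$-exact.

\begin{Lemma}\label{lem:step}
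Let $Z$ be $n$-exact, and consider the subobjects
\[
 M_q=\Hom_Q(J_{n+1}\at q,Z)\,/\,\Hom_Q(J_n\at q,Z)\;\subseteq\;\Ho^1_qZ.
\]
\begin{enumerate}
\item $M_q\cong\Hom_Q(N_n\at q,Z)\cong\bigoplus_p\dual\big(N_n\at q(p)\big)\otimes K_pZ$, where the sum is finite.
\item If $0\to Z\to Z'\to S(M)\to0$ is an extension whose connecting morphisms are the inclusions $M_q\to\Ho^1_qZ$, then $Z'$ is $(n+1)$-exact.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i): Since $\fr_n\fr_1\subseteq\fr_{n+1}$, the exact sequence
\[
 0\to N_n\at q\to J_{n+1}\at q\to J_n\at q\to0
\]
consists of lattices over $Q/\fr_n$. The last term is layered. So $\Hom_Q(-,Z)$ is exact on this sequence by Paragraph \ref{par:Hom}, applied to $Q/\fr_n$. The second isomorphism holds because $N_n\at q$ is a stalk lattice.

(ii): We use elements, as permitted by Paragraph \ref{par:Hom}. Let $\rho'_q:Z'(q)\to\Hom_Q(R_1\at q,Z)$ be as in the proof of Lemma \ref{lem:ext}. It maps $Z(q)$ onto $\Hom_Q(J_n\at q,Z)$, and it induces the identity on $Z'(q)/Z(q)=M_q$. This has two consequences:
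\begin{enumerate}[label=(\alph*)]
\item The image of $\rho'_q$ is $\Hom_Q(J_{n+1}\at q,Z)$.
\item If $\rho'_q(z)\in\Hom_Q(J_n\at q,Z)$, then $z\in Z(q)$.
\end{enumerate}
By (a), $\fr_{n+1}$ annihilates $Z'$. By (b), each element of $Z'$ annihilated by $\fr_n$ lies in $Z$. As $\fr_n$ annihilates $J_{n+1}\at q$, it follows that
\[
 \Hom_Q(J_{n+1}\at q,Z')=\Hom_Q(J_{n+1}\at q,Z).
\]
Together with (a), this says that $Z'$ is $(n+1)$-exact.
\end{proof}

\begin{Theorem}\label{thm:lift}
Assume that $\Ext^2_{\cM}(\cA,\cB)=0$. Let $E\in\cE$, and for each $q$ let
\begin{equation}\label{equ:given}
 0\to K_qE\to B_q\to A_q\to0
\end{equation}
be exact with $A_q\in\cA$ and $B_q\in\cB$. Then there is a short exact sequence $0\to E\to Y\to Z\to0$ in $\cE$ which each $K_q$ maps to \eqref{equ:given}. In particular, $Y\in\Psi(\cB)$ and $Z\in\Phi(\cA)$.
\end{Theorem}

\begin{proof}
We construct a chain $E\subseteq Y_1\subseteq Y_2\subseteq\cdots$ such that $Z_n=Y_n/E$ is $n$-exact and $K_q$ maps $0\to E\to Y_n\to Z_n\to0$ to \eqref{equ:given}. Lemma \ref{lem:ext}(i) provides $Y_1$, with $Z_1=S(A)$.

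Suppose that $Y_n$ is given, and let $M_q\subseteq\Ho^1_qZ_n$ be as in Lemma \ref{lem:step}. Since $K_pZ_n=A_p$, part (i) of that lemma gives $M_q\in\cA$. Hence
\[
 \Ext^2_{\cM}(M_q,K_qY_n)=\Ext^2_{\cM}(M_q,B_q)=0.
\]
Moreover, $\Ho^1_qY_n\to\Ho^1_qZ_n$ is an isomorphism because $\Ho^1_qE=\Ho^2_qE=0$. So Lemma \ref{lem:ext}(ii) gives an extension
\[
 0\to Y_n\to Y_{n+1}\to S(M)\to0
\]
with connecting morphisms $M_q\subseteq\Ho^1_qZ_n\cong\Ho^1_qY_n$. Dividing by $E$ gives an extension as in Lemma \ref{lem:step}(ii), so $Z_{n+1}$ is $(n+1)$-exact. The connecting morphisms of both extensions are monomorphisms, whence $K_qY_{n+1}=K_qY_n$ and $K_qZ_{n+1}=K_qZ_n$. This completes the induction.

If $R_n\at q=0$, then $M_q=0$. The chain therefore becomes stationary at each vertex, and has a union $Y$. Set $Z=Y/E$. For fixed $q$, the sequence \eqref{equ:rho} involves only finitely many vertices. So for large $n$ we have $K_qY=K_qY_n$, $K_qZ=K_qZ_n$, and $\Ho^1_qZ=\Ho^1_qZ_n$. The last object is zero once $R_n\at q=0$, because $Z_n$ is $n$-exact. Thus $Z\in\cE$, and then $Y\in\cE$.
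\end{proof}

\begin{Proposition}\label{pro:Lift}
If $(\cA,\cB)$ is complete and hereditary, then {\rm(Lift)} holds.
\end{Proposition}

\begin{proof}
Completeness provides the sequences \eqref{equ:given}, and heredity gives $\Ext^2_{\cM}(\cA,\cB)=0$. Theorem \ref{thm:lift} gives the first sequence in (Lift), and its dual gives the second.
\end{proof}

\section{Condition (Res)}\label{sec:Res}

Setup \ref{set:main} remains in force. This is the only section in which the exactness assumptions of Theorem \ref{thm:A}(ii) are used.

\begin{Proposition}\label{pro:Res}
If $\cM$ has exact countable coproducts, then each $X\in\cX$ has a short exact sequence $0\to X\to E\to U\to0$ with $E\in\cE$ and $U\in{}^\perp\Psi(\cB)$.
\end{Proposition}

\begin{proof}
Set $X_0=X$. Given $X_n$, choose epimorphisms $A_q\to\Hom_Q(R_1\at q,X_n)$ with $A_q\in\cA$. Lemma \ref{lem:ext}(iii) gives an extension $0\to X_n\to X_{n+1}\to S(A)\to0$ which splits at each vertex and whose connecting morphisms are epimorphisms. So each $\Ho^1_qX_n\to\Ho^1_qX_{n+1}$ is zero.

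If $L$ is a lattice with $\ell$ layers, then induction on $\ell$ shows that $\Ho^1(L,X_n)\to\Ho^1(L,X_{n+\ell})$ is zero. This applies to $\Ho^2_q\cong\Ho^1(R_1\at q,-)$. Hence the shift endomorphism $s$ of $\coprod_n\Ho^i_qX_n$ is nilpotent for $i=1,2$ and each fixed $q$.

Since the chain splits at each vertex, it has a colimit $E$, and
\[
 0\to\coprod_nX_n\xrightarrow{\;1-s\;}\coprod_nX_n\to E\to0
\]
is exact. The functors $\Ho^i_q$ preserve countable coproducts because these are exact. So $1-s$ induces isomorphisms on $\Ho^1_q$ and $\Ho^2_q$, and $\Ho^1_qE=0$. Finally, $U=E/X$ is in ${}^\perp\Psi(\cB)$ by Proposition \ref{pro:pairs} and Eklof's Lemma.
\end{proof}

\begin{Proposition}\label{pro:Groth}
If $\cM$ is a Grothendieck category, then each $X\in\cX$ has a short exact sequence $0\to V\to E\to X\to0$ with $E\in\cE$ and $V\in\cE^\perp\subseteq\Phi(\cA)^\perp$.
\end{Proposition}

\begin{proof}
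The category $\cX$ is Grothendieck, hence locally $\lambda$-presentable for some $\lambda$. The functors $\Ho^1_q$ preserve filtered colimits, so $\cE$ is closed under filtered colimits. A $\lambda$-pure monomorphism is a filtered colimit of split monomorphisms \cite[prop.\ 2.30]{AR}. Hence $\cE$ is also closed under $\lambda$-pure subobjects.

There are arbitrarily large regular cardinals $\gamma$ such that each morphism from a $\gamma$-presentable object factors through a $\gamma$-presentable $\lambda$-pure subobject of its target, see \cite[thm.\ 2.33 and the remark following it]{AR}. Choose such a $\gamma$ for which a generator of $\cX$ is $\gamma$-presentable. Let $\cS$ be a set of representatives for the $\gamma$-presentable objects in $\cE$. Each non-zero object of $\cE$ has a non-zero subobject in $\cS$, and the quotient is again in $\cE$. By transfinite induction, $\cE$ is the class of $\cS$-filtered objects. Thus $\cS^\perp=\cE^\perp$ by Eklof's Lemma.

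Choose $0\to X'\to E_0\to X\to0$ with $E_0\in\cE$, see Paragraph \ref{par:disks}. By Paragraph \ref{par:cotorsion}(iv), there is a monomorphism $X'\to V$ with $V\in\cE^\perp$ and cokernel in $\cE$. Pushing out along it gives the desired sequence.
\end{proof}

\section{Proof of Theorem \ref{thm:A}(iii)}\label{sec:converse}

In this section we add the assumptions of Theorem \ref{thm:A}(iii) to Setup \ref{set:main}. Thus $\cX$ has an abelian model category structure with cofibrant objects ${}^\perp\Psi(\cB)$, fibrant objects $\Phi(\cA)^\perp$, trivially cofibrant objects $\Phi(\cA)$, and trivially fibrant objects $\Psi(\cB)$.

\begin{Lemma}\label{lem:h}
There is a vertex $q$ such that the natural epimorphism $K_q\to\Ho^0_q$ is an isomorphism on each object $S_qM$.
\end{Lemma}

\begin{proof}
Choose $p$ with $R_1\at p\neq0$ and set $q=Wp$, so $P\at p\cong I\at q$. The last non-zero $R_n\at p$ has $n\geqslant1$ and is annihilated by $\fr_1$. It is therefore contained in the annihilator of $\fr_1$ in $I\at q$, which is $S\at q$. Its value at $q$ is a $k$-direct summand of $P\at p(q)$, hence a non-zero summand of $S\at q(q)=k$, hence all of $k$. So $S\at q\subseteq R_1\at p$.

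Consequently, the restriction $\Hom_Q(I\at q,S_qM)\to\Hom_Q(S\at q,S_qM)=K_qS_qM$ is zero. Its cokernel is $\Ho^0_qS_qM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(iii)]
Fix $q$ as in Lemma \ref{lem:h}. Cofibrant objects take values in $\cA$, because $I\at p\otimes B\in\Psi(\cB)$ for $B\in\cB$. Trivially fibrant objects take values in $\cB$ by Lemma \ref{lem:E}(iii). Evaluating approximations of the objects $S_qM$ at $q$ therefore shows that $(\cA,\cB)$ is complete.

Let $0\to M\to A'\to A''\to0$ be exact with $A',A''\in\cA$. By Paragraph \ref{par:cotorsion}(iii), it is enough to show $M\in\cA$, that is, that each extension
\[
 \eta\;=\;0\to B\to N\to M\to0
\]
with $B\in\cB$ splits.

Let $X$ be the pullback of $P\at q\otimes A''\to S_qA''\leftarrow S_qA'$. There are exact sequences
\[
 0\to R_1\at q\otimes A''\to X\to S_qA'\to0\;\;,\;\;0\to S_qM\xrightarrow{\;\iota\;}X\to P\at q\otimes A''\to0.
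\]
By the first sequence and Proposition \ref{pro:pairs}, $X$ is cofibrant. By the second, $\iota$ is a trivial cofibration. Choose a trivial fibration $\pi:X'\to S_qM$ with $X'$ cofibrant. Consider also
\[
 \varepsilon\;=\;0\to S_qB\to I\at q\otimes B\to Y\to0.
\]
The middle term is trivially fibrant. The end terms are fibrant by Proposition \ref{pro:pairs}, since $I\at q/S\at q$ is layered.

As $\Ext^1_{\cX}(X',I\at q\otimes B)=0$, we have $\pi^*(S_q\eta)=g^*\varepsilon$ for some $g:X'\to Y$. The morphism $\iota\pi$ is a weak equivalence between cofibrant objects and $Y$ is fibrant, so $g$ is homotopic to $f\iota\pi$ for some $f:X\to Y$. Homotopic morphisms from a cofibrant to a fibrant object differ by a morphism which factors through a trivially cofibrant object \cite[prop.\ 4.4]{G3}. Since $S_qB$ is fibrant, it follows that
\[
 \pi^*(S_q\eta)=\pi^*\theta\;\;,\;\;\text{where}\;\;\theta=\iota^*f^*\varepsilon\;=\;0\to S_qB\to V\to S_qM\to0.
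\]

We have $\Ker\pi\in\cE$, so pulling an extension back along $\pi$ does not change the three term sequence obtained by applying $\Ho^0_q$. Lemma \ref{lem:h} now gives $\Ho^0_q\theta\cong\Ho^0_q(S_q\eta)\cong\eta$, by isomorphisms which are the identity on $B$ and $M$. In particular, $\Ho^0_qV\to M$ is an epimorphism. So $K_qV\to M$ is an epimorphism, and $K_q\theta$ is short exact.

This sequence maps to both $\Ho^0_q\theta$ and $\theta(q)$, by the identity on the end terms. Hence $\eta\cong\theta(q)$. But $\theta(q)$ is a pullback of an extension of $X(q)\in\cA$ by $B$, so it splits.
\end{proof}

\section{Proof of Theorem \ref{thm:C}}\label{sec:examples}

In this section $k$ is a field, complexes are graded homologically, and $\Sigma$ denotes suspension. Recall that for chain complexes, $\Psi(\cB)$ consists of the exact complexes with cycles in $\cB$.

\begin{Construction}\label{con:N}
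Consider diagrams of vector spaces $X(a,b)$, indexed by pairs of ordinals, with functorial maps $X(a,b)\to X(a',b')$ for $a\geqslant a'$ and $b\leqslant b'$. Say that $X$ is {\em bounded by $\mu$} if it factors through $(a,b)\mapsto(\min(a,\mu),\min(b,\mu))$. Such diagrams form a category $\cN_\mu$, which is the Grothendieck category of functors on $[0,\mu]^{\rm o}\times[0,\mu]$.

Let $\cN$ be the union of the $\cN_\mu$. Each set of objects lies in some $\cN_\mu$, and the inclusions are full and preserve limits and colimits. So $\cN$ is a locally small, bicomplete abelian category with exact products and coproducts.

Write $k[\cdots]$ for the diagram which is $k$ at the pairs $(a,b)$ satisfying the condition in brackets and $0$ elsewhere, with identity maps between the copies of $k$. The object
\[
 P(\alpha,\beta)=k[a\leqslant\alpha,\,b\geqslant\beta]
\]
represents $X\mapsto X(\alpha,\beta)$, and $k[b\geqslant\beta]$ represents the eventual value of $X(-,\beta)$. These objects are projective, and each object is a quotient of a coproduct of them. Similarly, the objects $k[a\geqslant\alpha,\,b\leqslant\beta]\otimes V$ and $k[a\geqslant\alpha]\otimes V$, for vector spaces $V$, provide enough injectives.

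Set $\cM=\Ch(\cN)$. It has all the properties required of the category in Theorem \ref{thm:C}(i).
\end{Construction}

\begin{Construction}
For $\alpha>0$ set $E_\alpha=k[a=\alpha,\,b\geqslant\alpha]$. Resolve the simple functor at $\alpha$ on $[0,\alpha]^{\rm o}$ by coproducts of representable functors, and call the resolution $T^\alpha$. Placing $T^\alpha$ in each column $b\geqslant\alpha$ gives a projective resolution $P^\alpha\to E_\alpha$ in $\cN_{\alpha+1}$, whose terms are coproducts of objects $P(\gamma,\alpha)$ with $\gamma\leqslant\alpha$. For $Y\in\cM$ let
\[
 \Theta_\alpha Y=\Hom^\bullet(P^\alpha,Y)
\]
be the total Hom complex. The functor $\Theta_\alpha$ is exact, and preserves products and quasi-isomorphisms. We have $\Ext^1_{\cM}(\Sigma^{i+1}P^\alpha,Y)\cong\Ho_i\Theta_\alpha Y$.

Let $n(\alpha)$ be the finite part of $\alpha$, so $\alpha=\mu+n(\alpha)$ with $\mu$ zero or a limit ordinal. Let $\cS$ be the class of all $\Sigma^{i+1}P^\alpha$ with $\alpha>0$ and $i\geqslant n(\alpha)$. Define a cotorsion pair in $\cM$ by
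\[
 \cB=\cS^\perp=\{Y\mid\Ho_i\Theta_\alpha Y=0\text{ for }\alpha>0,\;i\geqslant n(\alpha)\}\;\;,\;\;\cA={}^\perp\cB.
\]
\end{Construction}

\begin{Lemma}\label{lem:constant}
Let $\mu<\alpha$ and $Y\in\cM$. If $Y(\alpha,\alpha)\to Y(\gamma,\alpha)$ is an isomorphism for $\mu\leqslant\gamma\leqslant\alpha$, then $\Theta_\alpha Y$ is exact. This holds in particular if $Y$ is bounded by $\mu$.
\end{Lemma}

\begin{proof}
Restriction to $[0,\mu]$ sends the representable functor at $\gamma$ to the representable functor at $\min(\gamma,\mu)$. So the assumption identifies $\Theta_\alpha Y$ with the Hom complex from $T^\alpha|_{[0,\mu]}$ to $Y(-,\alpha)|_{[0,\mu]}$. The complex $T^\alpha|_{[0,\mu]}$ is exact, bounded below, and consists of projectives, so it is contractible.
\end{proof}

\begin{Proposition}\label{pro:complete}
The cotorsion pair $(\cA,\cB)$ is complete.
\end{Proposition}

\begin{proof}
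Let $X\in\cM$ be bounded by a limit ordinal $\mu$, and set $\lambda=\mu+\omega$. Apply Paragraph \ref{par:cotorsion}(iv) in $\Ch(\cN_\lambda)$ to the set of members of $\cS$ with $\alpha<\lambda$. It gives a sequence $0\to X\to Y\to U\to0$ in which $U$ is filtered by this set, so $U\in\cA$. The object $Y$ satisfies the conditions defining $\cB$ for $\alpha<\lambda$. It also satisfies them for $\alpha>\lambda$ by Lemma \ref{lem:constant}. As $\Theta_\lambda X$ is exact by the same lemma, we will have $Y\in\cB$ if $\Theta_\lambda U$ is exact.

The complex $\Sigma^{i+1}P^\alpha(a,b)$ can only have homology if $a=\alpha$, and then only in degree $i+1$. Hence $U(\lambda,\lambda)$ is exact, and $\Ho_jU(\mu+n,\lambda)=0$ for $j\leqslant n$. Compute $\Theta_\lambda U$, up to homotopy, with the projective resolution
\[
 0\to\coprod_{n<\omega}P(\mu+n,\lambda)\xrightarrow{\;1-s\;}\coprod_{n<\omega}P(\mu+n,\lambda)\to P(\lambda,\lambda)\to E_\lambda\to0,
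\]
where $s$ is the shift. It remains to see that $1-s$ induces an automorphism of $\prod_n\Ho_jU(\mu+n,\lambda)$ for each $j$. This holds because the product has only finitely many non-zero factors, so the shift is nilpotent.

Since $\cM$ has enough projectives, Salce's Lemma finishes the proof.
\end{proof}

Call $Y\in\Ch(\cM)$ {\em $\cA$-exact} if $\Hom_{\cM}(A,Y)$ is exact for each $A\in\cA$. The objects of $\Psi(\cB)$ are $\cA$-exact. An $\cA$-exact complex is exact, because $\cA$ contains the projectives. We view $Y$ as a double complex over $\cN$ whose columns are the terms of $Y$, and write $\Tot Y\in\cM$ for the total complex formed with {\em products}.

\begin{Lemma}\label{lem:Tot}
If $Y$ is $\cA$-exact, then $\Theta_\alpha\Tot Y$ is exact for each $\alpha>0$.
\end{Lemma}

\begin{proof}
We have $\Theta_\alpha\Tot Y\cong\Tot V$, where $V$ is the double complex with columns $\Theta_\alpha Y_n$. Each row $V_j$ is exact since $Y$ is exact. Let $Z_j\subseteq V_j$ be the row of vertical cycles. It is isomorphic to $\Hom_{\cM}(\Sigma^jP^\alpha,Y)$, so it is exact for $j>n(\alpha)$.

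For $m>n(\alpha)$, consider the quotient of $V$ with rows
\[
 V_m/Z_m\to V_{m-1}\to\cdots\to V_{-m}.
\]
It has finitely many rows, all exact, so its total complex is exact. These quotients form a tower of surjections with inverse limit $V$, and $\Tot$ preserves inverse limits. Thus $\Tot V$ is the limit of a tower of surjections of exact complexes of vector spaces, and is exact.
\end{proof}

\begin{Lemma}\label{lem:wedge}
Let $T\in\cM$ be bounded by $\mu$, with $\Theta_\alpha T$ exact for all $\alpha>0$. Then the image of $\Ho_0T(0,0)\to\Ho_0T(0,\mu)$ is contained in the image of $\Ho_0T(\mu,\mu)\to\Ho_0T(0,\mu)$.
\end{Lemma}

\begin{proof}
We work in $\cN_{\mu+1}$ and replace $T$ by a dg-injective resolution. Then $\Hom(E_\alpha,T)$ is quasi-isomorphic to $\Theta_\alpha T$, hence exact, for $0<\alpha\leqslant\mu$.

The objects $L_\beta=k[a\leqslant b,\,a<\beta]$ with $1\leqslant\beta\leqslant\mu+1$ form a continuous chain, where $L_1=P(0,0)$ and $L_{\alpha+1}/L_\alpha=E_\alpha$. The map $\Hom(L_{\alpha+1},T)\to\Hom(L_\alpha,T)$ is surjective with exact kernel, so it is surjective on cycles. By transfinite induction, each $0$-cycle of $T(0,0)=\Hom(L_1,T)$ extends to a $0$-cycle of $\Hom(L_{\mu+1},T)$. The lemma follows because the maps $L_{\mu+1}(0,0)\to L_{\mu+1}(0,\mu)\leftarrow L_{\mu+1}(\mu,\mu)$ are both the identity of $k$.
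\end{proof}

\begin{Proposition}\label{pro:none}
There is an object $X\in\Ch(\cM)$ with the following property. No morphism $X\to Y$ with $Y$ $\cA$-exact is such that every morphism from $X$ to an object of $\Psi(\cB)$ factors through it up to chain homotopy.
\end{Proposition}

\begin{proof}
Let $C$ be the double complex of vector spaces with basis elements $x_n$ in bidegree $(n,-n)$ and $y_n$ in bidegree $(n-1,-n)$, for $n\in\BZ$. The horizontal differential sends $x_n$ to $y_n$, and the vertical differential sends $x_{n-1}$ to $-y_n$. Then $x=(x_n)_n$ is a $0$-cycle of $\Tot C$. It is not a boundary, since $\Tot C$ is zero in degree $1$.

For $N\in\cN$, the complex $C\otimes N\in\Ch(\cM)$ is exact and its cycles are suspensions of $N$. Set $X=C\otimes P(0,0)$. For an ordinal $\nu$, set
\[
 Z^\nu=k[\min(a,\nu)\leqslant b]\in\cN_\nu.
\]
We have $Z^\nu(\gamma,\alpha)=k$ whenever $\gamma\leqslant\alpha$. By Lemma \ref{lem:constant} with $\mu=0$, each $\Theta_\alpha Z^\nu$ is exact. So all suspensions of $Z^\nu$ are in $\cB$, and $C\otimes Z^\nu\in\Psi(\cB)$. The inclusion $P(0,0)\subseteq Z^\nu$ induces $f^\nu:X\to C\otimes Z^\nu$.

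Suppose that each $f^\nu$ factors up to homotopy through $X\to Y$, where $Y$ is $\cA$-exact. Choose $\mu$ which bounds $Y$, hence also $T=\Tot Y$, and take $\nu=\mu+1$. The class of $x$ in $\Ho_0(\Tot X)(0,0)$ gives an element $t\in\Ho_0T(0,\mu)$. Since $\Tot$ preserves homotopies, $t$ is mapped to the non-zero class of $x$ in
\[
 \Ho_0\Tot(C\otimes Z^\nu)(0,\mu)=\Ho_0\Tot C.
\]
On the other hand, Lemmas \ref{lem:Tot} and \ref{lem:wedge} show that $t$ comes from $\Ho_0T(\mu,\mu)=\Ho_0T(\nu,\mu)$. As $Z^\nu(\nu,\mu)=0$, the image of $t$ must be zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $X$ be as in Proposition \ref{pro:none}.

(i): The pair $(\cA,\cB)$ is complete by Proposition \ref{pro:complete}. Suppose there were a sequence $0\to X\to Y\to Z\to0$ with $Y\in\Psi(\cB)$ and $Z\in{}^\perp\Psi(\cB)$. Then each morphism from $X$ to an object of $\Psi(\cB)$ would factor through $Y$, contradicting Proposition \ref{pro:none}.

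(ii): Let $\cM'$ be the category of finitely presented contravariant functors from $\cA$ to abelian groups. Since $(\cA,\cB)$ is complete, each object of $\cM$ has an $\cA$-precover. Hence $\cA$ has weak kernels, and $hN=\Hom_{\cM}(-,N)|_{\cA}$ is in $\cM'$ for each $N\in\cM$. By \cite{F}, the category $\cM'$ is abelian, with exactness determined objectwise. It has enough projectives, and these are the $hA$ with $A\in\cA$.

Let presentations $hA^i_1\to hA^i_0\to F_i\to0$ be given. The objectwise product of the $F_i$ is the cokernel of $h(\prod A_1^i)\to h(\prod A^i_0)$, so it lies in $\cM'$. The class $\cA$ is closed under coproducts, and each functor in $\cM'$ sends them to products. So the cokernel of $h(\coprod A_1^i)\to h(\coprod A_0^i)$ is a coproduct of the $F_i$. Thus $\cM'$ is bicomplete.

Suppose that $hX$ has a dg-projective resolution. By Yoneda's Lemma it has the form $hg:hA\to hX$, where $A$ is a complex over $\cA$ and $g:A\to X$ is a chain map. The cone $Y$ of $g$ is $\cA$-exact because $hY$ is exact. If $Y'\in\Psi(\cB)$, then $hY'$ is exact, so each chain map $A\to Y'$ is null-homotopic. Hence each $X\to Y'$ factors through $X\to Y$ up to homotopy, contradicting Proposition \ref{pro:none}.

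Finally, the second lift of the projective cotorsion pair in $\cM'$ is $({}^\perp\cE,\cE)$, and ${}^\perp\cE$ consists of dg-projective complexes. If this pair were complete, then $hX$ would have a dg-projective resolution.
\end{proof}

\appendix
\section{Background on functor categories and cotorsion pairs}\label{app}

We use the notation of Section \ref{subsec:setup} and Setup \ref{set:main}. Paragraphs \ref{par:lattices} and \ref{par:Hom} only require (Fin) and (Rad), so they also apply to $Q/\fr_n$.

\begin{bfhpg}[\bf Lattices]\label{par:lattices}
A {\em lattice} is a $k$-linear functor $L$ from $Q$ to finitely generated projective $k$-modules which vanishes at all but finitely many vertices. The canonical morphisms
\[
 \bigoplus_qP\at q\otimes L(q)\to L\to\bigoplus_qI\at q\otimes L(q)
\]
split at each vertex. So the lattices form an exact category with enough projectives and enough injectives.

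A {\em stalk lattice} is one annihilated by $\fr_1$. A lattice is {\em layered} if it has a finite filtration whose quotients, the {\em layers}, are stalk lattices. By (Rad), the lattices $R_m\at q$, $R_m\at q/R_n\at q$ for $m\leqslant n$, and $I\at q/S\at q\cong\dual\fr_1(-,q)$ are layered.
\end{bfhpg}

\begin{bfhpg}[\bf Hom and tensor functors]\label{par:Hom}
If $V$ is a finitely generated projective $k$-module and $M\in\cM$, then $V\otimes M$ is defined as a summand of a finite sum of copies of $M$. For a lattice $L$ and $X\in\cX$, the object $\Hom_Q(L,X)\in\cM$ is defined by the usual kernel, which involves only finite sums by (Fin). Similarly, the tensor product with a lattice over $Q^{\rm o}$ is defined by the usual cokernel. The functors $\Ext_Q$ and $\Tor^Q$ are computed by resolving the lattice by projective lattices. For module categories, these are the functors used in \cite{HJ19}.

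All these constructions commute with exact $k$-linear functors on $\cM$. By the Freyd--Mitchell Theorem, statements about them can be checked with elements.

A stalk lattice $N$ is isomorphic to $\bigoplus_pS\at p\otimes N(p)$, so
\[
 \Hom_Q(N,X)\cong\bigoplus_p\dual\big(N(p)\big)\otimes K_pX,
\]
and similarly for $\Ext_Q$. Suppose that $\Ext_Q^1(S\at p,X)=0$ for all $p$, and let $L$ be layered. Then $\Ext^1_Q(L,X)=0$, and $\Hom_Q(L,X)$ has a finite filtration with quotients $\Hom_Q(N,X)$, where $N$ runs through the layers of $L$.
\end{bfhpg}

\begin{bfhpg}[\bf Tate cohomology]\label{par:Tate}
Condition (SelfInj) says $P\at q\cong I\at{Wq}$, so the lattices form a Frobenius category. Each lattice $L$ therefore has a complete resolution $T$ by projective lattices, indexed such that $L$ is the image of $T_0\to T_{-1}$. Set
\[
 \Ho^i(L,X)=\Ho^i\Hom_Q(T,X)\quad\text{for }i\in\BZ.
\]
These functors have long exact sequences in both variables, and vanish if $L$ is projective. They agree with $\Ext^i_Q(L,X)$ for $i\geqslant1$. The object $\Ho^0(L,X)$ is the cokernel of $\Hom_Q(T_{-1},X)\to\Hom_Q(L,X)$. For $L=S\at q$ we can take $T_{-1}=I\at q$.
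\end{bfhpg}

\begin{bfhpg}[\bf Induced objects]\label{par:disks}
For a family $M$, set $F(M)=\bigoplus_qP\at q\otimes M_q$ and $G(M)=\bigoplus_qI\at q\otimes M_q$. The sums are finite at each vertex. The functors $F$ and $G$ are exact, and are the left and right adjoints of the exact functor $X\mapsto(X(q))_q$. Hence
\[
 \Ext^1_{\cX}(F(M),X)\cong\prod_q\Ext^1_{\cM}(M_q,X(q))\;\;,\;\;
 \Ext^1_{\cX}(X,G(M))\cong\prod_q\Ext^1_{\cM}(X(q),M_q).
\]
Each $X$ is a quotient of $F((X(q))_q)$ and a subobject of $G((X(q))_q)$.

We have $\Hom_Q(L,G(M))\cong\bigoplus_q\dual(L(q))\otimes M_q$, which is exact in $L$. So $G(M)\in\cE$ and $K_qG(M)\cong M_q$. By (SelfInj), $F$ and $G$ differ only by a permutation of the family.
\end{bfhpg}

\begin{bfhpg}[\bf Cotorsion pairs]\label{par:cotorsion}
Let $(\Gamma,\Delta)$ be a cotorsion pair in an abelian category. An object is {\em filtered} by a class if it is the colimit of a continuous well-ordered chain of monomorphisms which starts at $0$ and has cokernels in the class.
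\begin{enumerate}
\item {\em Eklof's Lemma.} For any class $\cC$, an object filtered by ${}^\perp\cC$ is in ${}^\perp\cC$. See \cite[sec.\ 5]{Sto}.
\item {\em Salce's Lemma.} If $\Gamma$ is generating and each object embeds in an object of $\Delta$ with cokernel in $\Gamma$, then $(\Gamma,\Delta)$ is complete. The dual statement also holds. See \cite[sec.\ 1]{HPSV}.
\item Suppose that $\Gamma$ is generating and $\Delta$ cogenerating. Then $\Gamma$ is closed under kernels of epimorphisms if and only if $\Delta$ is closed under cokernels of monomorphisms, if and only if $\Ext^i(\Gamma,\Delta)=0$ for all $i\geqslant1$. See \cite[sec.\ 1]{HPSV}.
\item If $\cS$ is a set of objects in a Grothendieck category, then each object embeds in an object of $\cS^\perp$ with an $\cS$-filtered cokernel. See \cite{ET} and \cite[sec.\ 2]{SS}.
\end{enumerate}
\end{bfhpg}

\end{document}
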